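# Uniform convergence of a variational phonon basis for the Holstein model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statically displaced phonon basis is studied for one electron on the infinite Holstein chain. We prove that, with at most $n$ phonons above an optimally displaced vacuum, the worst error in the ground-state energy over all hoppings and couplings lies between $\omega/(16n+8)$ and $C\omega/(n+1)$. Here $\omega$ is the phonon frequency and $C$ is an absolute constant. A fixed number of phonons therefore gives any prescribed fraction of $\omega$ as accuracy, from weak to strong coupling and arbitrarily deep in the adiabatic regime. The bare, Lang–Firsov and modified Lang–Firsov bases need a number of phonons that grows at least linearly with the ratio of the hopping to $\omega$.

---

An electron that deforms a lattice carries a cloud of phonons, and the size of this cloud is the main obstacle to calculating its energy. In the Holstein model [1] the Lang–Firsov (LF) transformation [2] removes the cloud when the hopping $t$ vanishes. Chatterjee, Das and Choudhury [3] used a modified LF (MLF) basis, in which a variational deformation follows the electron. At $t=\omega$ their second-order energy agreed well with numerical data from weak to strong coupling. Other successful approaches include diagonalization in variational Hilbert spaces [4,5], the momentum-average approximation [6] and methods built on coherent states [7–10]. The most recent of these [10] adds phonon excitations to a static deformation and projects on the total momentum. Their accuracy is judged numerically, and the adiabatic regime remains difficult because the cloud then contains of order $t/\omega$ phonons [9].

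Rigorous error bounds for a bare phonon cutoff [11] depend on the parameters of the model. For the Fröhlich polaron the classical energy is asymptotically exact at strong coupling [12,13], and the first quantum correction is known [14,15]; regular interactions are treated in Ref. [16]. The work closest to ours is that of Brooks and Seiringer [15], who localize an approximate ground state near one coherent state. Their result is asymptotic in the coupling and uses the uniqueness and nondegeneracy of the classical minimizer. We know of no convergence rate for a displaced basis that holds uniformly in all parameters of the Holstein model. Here we determine that rate, with no assumption on the classical minimizers.

For one electron on the infinite chain we take

$$H=K+\omega\sum_x b_x^\dagger b_x-g\omega\sum_x c_x^\dagger c_x\,(b_x+b_x^\dagger),\tag{1}$$

where $(K\chi)(x)=t[2\chi(x)-\chi(x+1)-\chi(x-1)]$ and $t,g,\omega>0$. This is the model of Ref. [3] with site energy $2t$ and $b\to-b$. For $f\in\ell^2(\mathbb Z)$ the operator

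$$N_f=\sum_x(b_x-f_x)^\dagger(b_x-f_x)$$

counts phonons above the vacuum displaced by $f$. This displacement does not follow the electron. Let $E$ be the bottom of the spectrum of $H$, and let $E_n\ge E$ be the infimum of $\langle H\rangle$ over all $f$ and all normalized states with $N_f\le n$. Our main result is that there is an absolute constant $C$ such that, for every $n\ge0$,

$$\boxed{\;\frac{\omega}{16n+8}\;\le\;\sup_{t,g>0}\,(E_n-E)\;\le\;\frac{C\,\omega}{n+1}\;}\tag{2}$$

For the upper bound we write the ground state as a positive mixture of coherent states, a Markov form of Feynman's elimination of the phonons [17]. A supersolution in the manner of Barta [18] shows that the mixture is concentrated on nearly optimal deformations. We localize it near one of them and then cut off the phonon number by the method of Ref. [19]. The lower bound comes from the translational zero mode, through a quadratic expansion like that of Refs. [14,15].

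We set $\omega=1$. The letters $c,C$ denote positive absolute constants that may change from line to line. The electron position is $X$, the unit vector at site $x$ is $\delta_x$, and $\|\cdot\|$ is the Hilbert norm. Functions on the chain also act as multiplication operators.

We begin with the classical problem. Optimizing $f$ at $n=0$ gives

$$E_0=-B=\inf_{\|\chi\|=1}\mathcal E(\chi),\qquad \mathcal E(\chi)=\langle\chi,K\chi\rangle-g^2\sum_x|\chi(x)|^4 .$$

Call a field $u$ *admissible* if $u\ge0$ and $\sum_xu(x)=g$. The operator $h=K-2gu$ then has a simple lowest eigenvalue $e<0$, with normalized eigenvector $\psi>0$. Let $e_1\le0$ be its second min–max value, and put

$$\gamma=e_1-e,\quad A=h-e,\quad P=|\psi\rangle\langle\psi|,\quad Q=1-P,\quad \eta(u)=\|u\|^2+e+B .$$

For every real normalized $\chi$,

$$\eta(u)+\langle\chi,A\chi\rangle=\mathcal E(\chi)+B+\|u-g\chi^2\|^2 .\tag{3}$$

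Taking $\chi=\psi$ shows that $\mathcal E(\psi)+B$ and $\|u-g\psi^2\|^2$ both lie between $0$ and $\eta$.

All estimates involve one energy scale $\beta>0$, defined by $\beta^2+4t\beta=9g^4$. The diagonal elements of $(K+\beta)^{-1}$ equal $1/(3g^2)$, so $3g^2\|\chi\|_\infty^2\le\langle\chi,(K+\beta)\chi\rangle$. Since $\|2gu\|_1=2g^2$,

$$g^2\|\chi\|_\infty^2\le\langle\chi,(h+\beta)\chi\rangle\le\langle\chi,(A+\beta)\chi\rangle .\tag{4}$$

Hence $e\ge-\beta$, $g^2\|\psi\|^2_\infty\le\beta$ and $\|(A+\beta)^{-1/2}\delta_x\|\le1/g$. The last bound gives, for any function $F$,

$$g^2|F(A)_{xy}|\le\sup_{\varepsilon\in{\rm spec}\,A}(\varepsilon+\beta)|F(\varepsilon)| .\tag{5}$$

We also have $B\ge c\beta$. Indeed, $\beta\le\min(3g^2,9g^4/4t)$. A single-site trial state gives $B\ge g^2/2$ for $g^2\ge4t$. Otherwise a tent function whose width is a large multiple of $t/g^2$ gives $B\ge cg^4/t$.

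A nearly optimal field has a large electronic gap:

$$\gamma+\eta\ge B/2 .\tag{6}$$

The left side equals $e_1+\|u\|^2+B$, so we may assume $e_1<0$. The second eigenvector then changes sign, and its positive and negative parts each have mean energy at most $e_1$. One of their two supports carries at most half of $\|u\|^2$. Let $\chi$ be the corresponding part, normalized. Then $2g\,u\cdot\chi^2\le\|u\|^2+\frac12g^2\|\chi^2\|^2$, so $e_1+\|u\|^2\ge\frac12\mathcal E(\chi)\ge-B/2$. This proves Eq. (6).

Now let $u,u'$ be admissible, with $\eta(u),\eta(u')\le R^2\le B/4$ and $\|u-u'\|\le D$, where $D\ge R$. Put $\zeta=\psi'-\psi$. Equation (3) with $\chi=\psi'$ gives $\langle\zeta,A\zeta\rangle\le R^2+(D+R)^2$. Both ground states are positive and $\gamma\ge B/4$, so $\|\zeta\|^2\le2\|Q\psi'\|^2\le CD^2/\beta$. Using $\psi'^2-\psi^2=2\psi\zeta+\zeta^2$ and Eq. (4), we obtain

$$\langle\zeta,(A+\beta)\zeta\rangle\le CD^2,\qquad \|u'-u-2g\psi\zeta\|\le2R+\frac{CD^2}{\sqrt\beta}.\tag{7}$$

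These bounds imply a *packing property*. There are absolute constants $c_0,J$ such that, if $\eta(u)\le R^2\le c_0\beta$, a $10R$-separated set of admissible fields with $\eta\le R^2$ has at most $J$ members within $20R$ of $u$.

To see this, take $D=20R$ and $c_0$ small. Then $u'-u$ is within $3R$ of $2V\xi$, where $V=g\psi(A+\beta)^{-1/2}$ and $\|\xi\|\le C_1R$. By Eq. (5) the Hilbert–Schmidt norm of $V$ is at most $1$, so at most $4C_1^2$ of its singular values exceed $1/(2C_1)$. Thus $u'-u$ is within $4R$ of a fixed ball of radius $2C_1R$ and dimension at most $4C_1^2$. The members in question give $2R$-separated points in this ball, and comparing volumes bounds their number.

We next let the field move. Let $X_s$ be the random walk with generator $-K$, and let

$$\dot u_s=g\delta_{X_s}-u_s .\tag{8}$$

This flow preserves admissibility. The key estimate is that, for any initial site and admissible field,

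$$\mathbb E_{\rm walk}\exp\int_0^T\Big[\|u_s\|^2+\tfrac12\eta(u_s)\Big]ds\le C_{t,g}\,e^{(B+C)T}.\tag{9}$$

Only the prefactor depends on $t$ and $g$. Since $\|u\|\le g$ and

$$2gu_s(X_s)-\|u_s\|^2=\|u_s\|^2+\frac d{ds}\|u_s\|^2,\tag{10}$$

we may prove Eq. (9) with $\|u_s\|^2$ replaced by the left side of Eq. (10).

For an absolute constant $a_0\ge1$, chosen below, define

$$a=a_0+\tfrac12(B/2-\gamma)_+,\qquad G=(A+a)^{-1},\qquad w=a\,(1+2gGu).$$

The kernel of $G$ is positive, so the function $w$ satisfies $w\ge a$. It is bounded above by Eq. (5), and $(A+a)w=a(a-e)$. The definition of $a$ and Eq. (6) give

$$a\le a_0+\eta/2,\qquad a-e\ge a+\gamma\ge B/4\ge c\beta .\tag{11}$$

While the walk stays at a site $y$, we have $\dot h=-Y$, where $Y=2g(g\delta_y-u)$ and $\|Y\|_1\le4g^2$. By Eq. (4) and the min–max principle, $e$ and $e_1$ are Lipschitz in time with constant $4\beta$, and hence so is $a$. At almost every time,

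$$\dot w=\dot a+\dot a\,AG^2(2gu)+aGY+aG(Y+\dot e)G(2gu),$$

where $Y$ is a vector in the third term and an operator in the fourth. Write $G=P/a+G_\perp$. Since $\dot e=-\langle\psi,Y\psi\rangle$, the double pole cancels:

$$aG(Y+\dot e)G=PYG_\perp+G_\perp YP+aG_\perp YG_\perp+a\dot e\,G_\perp^2 .$$

By Eqs. (5) and (11), $g^2$ times any matrix element is bounded by $\beta$ for $P$, by $a+\beta$ for $aG$, by $C$ for $G_\perp$ and $AG^2$, and by $C/\beta$ for $G_\perp^2$. Therefore $\|\dot w\|_\infty\le C(\beta+a)$, with $C$ independent of $a_0$. Choose $a_0$ so large that $a(a-e)\ge a_0B/4\ge C\beta$. Then

$$-Kw+\dot w+\big(2gu-\|u\|^2+\tfrac12\eta\big)w=\big(B+a-\tfrac12\eta\big)w+\dot w-a(a-e)\le(B+C)w .$$

Thus $w$, evaluated at $(X_s,u_s)$ and multiplied by the exponential weight and by $e^{-(B+C)s}$, is a supermartingale. This proves Eq. (9).

To apply this to the quantum problem, restrict the electron and the oscillators to a finite interval $\Lambda$. States of the restricted Hamiltonian $H_\Lambda$ are states of the chain with no phonons outside $\Lambda$. Its lowest eigenvalue $E_\Lambda$ decreases to $E$ as $\Lambda$ grows, so we may assume $E_\Lambda\le-B+1$. By the Perron–Frobenius theorem the ground state $\Psi$ is unique and positive in the occupation basis. Put $L=H_\Lambda-E_\Lambda$.

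Consider the compact set of pairs $z=(x,u)$, with $x\in\Lambda$ and $u$ admissible and supported in $\Lambda$. Let $|z\rangle$ be the normalized state with the electron at $x$ and the phonons in the coherent state $b=u$. For a fixed electron, imaginary-time evolution moves $u$ according to Eq. (8) and multiplies the state at the rate $2gu(x)-\|u\|^2$. Expanding in the hopping gives

$$e^{-TH_\Lambda}|z\rangle=\mathbb E_{\rm walk}\Big[e^{\int_0^T(2gu_s(X_s)-\|u_s\|^2)ds}\,|z_T\rangle\,;\ X\text{ stays in }\Lambda\Big].\tag{12}$$

The function $r(z)=\langle\Psi|z\rangle$ is continuous and strictly positive. Pairing Eq. (12) with $\Psi$ and using Eq. (9) yields $E_\Lambda\ge-B-C$. Letting $\Lambda$ grow and restoring units, we have

$$E_0-C\omega\le E\le E_0 .\tag{13}$$

Multiplying the path weight in Eq. (12) by $e^{TE_\Lambda}r(z_T)/r(z_0)$ defines a Feller Markov process on a compact space. It has a stationary version $(z_s)_{s\in\mathbb R}$, whose expectation we write as $\mathbb E$. For a bounded real function $F$ of the history $(z_s)_{s\le0}$, define

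$$\Psi_F=\mathbb E\big[F\,|z_0\rangle/r(z_0)\big].$$

Equation (12) and stationarity show that $e^{-sL}\Psi_{F(z_0)}=\Psi_{F(z_{-s})}$. In particular $\Psi_1$ is a ground state, and $\langle\Psi,\Psi_1\rangle=1$ gives $\Psi_1=\Psi$. Also $b_x\Psi_F=\Psi_{u_0(x)F}$.

Take two independent histories, the second marked by primes, and weight them by $\langle z_0|z_0'\rangle/(r(z_0)r(z_0'))$. Because $\Psi_1=\Psi$, this is a probability measure under which each history keeps its original law. Using $\mathbb E$ for this measure too, we have $\langle\Psi_{F_1},\Psi_{F_2}\rangle=\mathbb E[F_1F_2']$.

Let $\sigma$ be the sum over $x$ of the spectral measures of $L$ in the vectors $g\,c_x^\dagger c_x\Psi$. Then $g^2\,\mathbb P(X_0=X_{-s})=\int e^{-\varepsilon s}d\sigma(\varepsilon)$. Introduce a second stationary field by $\dot v_s=2(g\delta_{X_s}-v_s)$. Integrating this equation and Eq. (8) over the past gives

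$$\mathbb E\|u_0\|^2=\int\frac{d\sigma}{1+\varepsilon},\qquad \mathbb E\|v_0\|^2=\int\frac{2\,d\sigma}{2+\varepsilon}.$$

Consequently

$$\Delta:=\int\frac{\varepsilon\,d\sigma}{(1+\varepsilon)^2}\le2\,\mathbb E\big(\|v_0\|^2-\|u_0\|^2\big).$$

Rescale time by $2$ and apply Eq. (9) with parameters $(t/2,g/\sqrt2)$, for which $B$ is halved. This gives

$$\mathbb E_{\rm walk}\exp\int_0^T\|v_s\|^2ds\le C_{t,g}\,e^{(B+C)T}.$$

Given the history up to time $0$, the density of the stationary process on $[0,T]$ relative to the free walk is at most a $T$-independent multiple of $\exp(TE_\Lambda+\int_0^T\|u_s\|^2ds)$. Apply Jensen's inequality to $\int_0^T\frac12\eta(u_s)\,ds$ and to $\int_0^T(\|v_s\|^2-\|u_s\|^2)\,ds$. Dividing by $T$ and letting $T\to\infty$, we find

$$\mathbb E\,\eta(u_0)\le C,\qquad\Delta\le C .\tag{14}$$

The commutator of $H_\Lambda$ with $b_x$ gives $b_x\Psi=g(L+1)^{-1}c_x^\dagger c_x\Psi$. Hence, for $s,s'\in[0,1]$,

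$$\mathbb E\|u_{-s}-u'_{-s'}\|^2=2\int\frac{1+\varepsilon-e^{-(s+s')\varepsilon}}{(1+\varepsilon)^2}\,d\sigma\le6\Delta\le C .\tag{15}$$

The triangle inequality, through $u_0'$, also gives $\mathbb E\|u_0-u_{-1}\|^2\le C$. These constants do not depend on $t$, $g$ or $\Lambda$.

We can now localize the mixture. We show that, for every $R$ above an absolute constant, there are a displacement $f$ and a normalized state $\Phi$ with

$$\langle H-E\rangle_\Phi\le C/R^2,\qquad\langle N_f\rangle_\Phi\le CR^2 .\tag{16}$$

Choose $\Lambda$ so that $E_\Lambda\le E+R^{-2}$. If $R^2>c_0\beta$, take $\Phi=\Psi$ and $f=0$. This works because $\langle N_0\rangle\le\mathbb E\|u_0\|^2\le\mathbb E\eta(u_0)+\beta$.

Otherwise let $\mathcal G$ be the set of admissible fields on $\Lambda$ with $\eta\le R^2$, and choose a maximal $10R$-separated subset $\{f_j\}$ of $\mathcal G$. Define vectors $\tau(u)$ and $\theta(u)$ by

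$$\tau_j(u)=\big(20-\|u-f_j\|/R\big)_+,\qquad\theta(u)=\frac{\tau(u)}{\max(10,|\tau(u)|)} .$$

Then $|\theta|\le1$ everywhere and $|\theta|=1$ on $\mathcal G$. For $u,u'\in\mathcal G$ the packing property gives

$$1-\theta(u)\cdot\theta(u')=\tfrac12|\theta(u)-\theta(u')|^2\le CJ\|u-u'\|^2/R^2 .$$

By Eq. (14), the complement of $\mathcal G$ has probability at most $C/R^2$. Together with Eq. (15), this yields

$$1-\mathbb E\,\theta(u_{-s})\cdot\theta(u'_{-s'})\le C/R^2\qquad(s,s'\in[0,1]).$$

Set $\Phi_j=e^{-L}\Psi_{\theta_j(u_0)}=\Psi_{\theta_j(u_{-1})}$. Using $\varepsilon e^{-2\varepsilon}\le1-e^{-\varepsilon}$ in the second line, we obtain

$$\sum_j\|\Phi_j\|^2=\mathbb E\,\theta(u_{-1})\cdot\theta(u'_{-1})\ge\tfrac12,$$

$$\sum_j\langle\Phi_j,L\Phi_j\rangle\le\mathbb E\big[\theta(u_0)-\theta(u_{-1})\big]\cdot\theta(u_0')\le C/R^2,$$

$$\begin{aligned}\sum_j\langle\Phi_j,N_{f_j}\Phi_j\rangle&=\sum_j\mathbb E\big[\theta_j(u_{-1})\theta_j(u'_{-1})\,(u_0-f_j)\cdot(u_0'-f_j)\big]\\&\le\mathbb E\big(20R+\|u_0-u_{-1}\|\big)^2\le CR^2 .\end{aligned}$$

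For some $j$, the mean of $R^2L+R^{-2}N_{f_j}$ in the normalized state $\Phi_j$ is therefore at most $C$. This proves Eq. (16).

It remains to replace the bound on the mean phonon number by a strict cutoff. For any $f$,

$$\begin{aligned}H&=K+\|f\|^2-2g\,{\rm Re}f(X)+N_f+W,\\ W&=(f-g\delta_X)^*\cdot(b-f)+{\rm h.c.}\end{aligned}\tag{17}$$

Only $W$ changes $N_f$, and it does so by one unit. Completing the square gives

$$H+W+3N_f=K-g^2+4N_{(f+g\delta_X)/2}.$$

After a displacement by $f/2$, this is the Holstein Hamiltonian with frequency $4$ and coupling $g/2$. Its classical energy is again $-B$, so Eq. (13) implies

$$-W\le H+B+C+3N_f .\tag{18}$$

Let $\Phi^{(m)}$ be the component with $N_f=m$ of the state in Eq. (16). Adjust the phases of these components so that $k_m=-\langle\Phi^{(m+1)},W\Phi^{(m)}\rangle\ge0$ for all $m$. This preserves Eq. (16), and Eq. (18) gives $\sum_mk_m\le CR^2$. Put $\vartheta_m=\frac\pi2\min\{1,m/(n+1)\}$ and

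$$\Phi_c=\sum_m\cos\vartheta_m\,\Phi^{(m)},\qquad\Phi_s=\sum_m\sin\vartheta_m\,\Phi^{(m)} .$$

Then

$$\begin{aligned}&\langle\Phi_c,(H-E)\Phi_c\rangle+\langle\Phi_s,(H-E)\Phi_s\rangle\\&\qquad=\langle H-E\rangle_\Phi+2\sum_mk_m\big[1-\cos(\vartheta_{m+1}-\vartheta_m)\big]\le\frac C{R^2}+\frac{CR^2}{(n+1)^2}.\end{aligned}$$

Both terms on the left are nonnegative. The state $\Phi_c$ has $N_f\le n$, and $\|\Phi_c\|^2\ge1-CR^2/(n+1)$. For $n$ above an absolute constant we take $R^2=c(n+1)$ with $c$ small, and obtain $E_n-E\le C/(n+1)$. For the remaining $n$, Eq. (13) and $E_n\le E_0$ suffice. The upper bound in Eq. (2) is proved.

For the lower bound, fix $n$ and let $\beta\to\infty$ with $t=\beta^2$, which describes a large adiabatic polaron. The symbols $O$ and $o$ may now depend on $n$. Choose $f$ and a normalized state $\Phi$ with $N_f\le n$ and $\langle H\rangle\le E_n+1/\beta$. Let $u$ be $g$ times its electron density. Equation (17) reads

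$$\langle H\rangle+B=\eta(u)+\langle A\rangle+\|f-u\|^2+\langle N_f\rangle+\langle W\rangle .$$

By Eq. (18), each of $\eta(u)$, $\langle A\rangle$ and $\|f-u\|$ is $O(1)$. Hence $\gamma\ge c\beta$, and $\Phi=\psi\otimes\Xi+\chi$ with $P\chi=0$ and $\langle\chi,(A+\beta)\chi\rangle=O(1)$. Both $\Xi$ and $\chi$ have $N_f\le n$.

With $\varphi_x=b_x+b_x^\dagger-2u(x)$, we have

$$H=\eta-B+A+N_u+(u-g\psi^2)\cdot\varphi+Z,\qquad Z=g(\psi^2-\delta_X)\cdot\varphi .$$

Here $PZP=0$. Apply Eq. (4) to the Fock-space-valued functions $(b_x-u(x))\chi$, and use the Cauchy–Schwarz inequality and $g\|\psi^2\|\le\sqrt\beta$. The result is

$$|\langle\chi,Z\chi\rangle|\le4\|\chi\|\,\|(A+\beta)^{1/2}N_u^{1/2}\chi\|=O(\beta^{-1/2}).\tag{19}$$

The mean of $N_u+(u-g\psi^2)\cdot\varphi$ in $\chi$ is also $o(1)$. Completing the square in $\chi$ and normalizing $\Xi$ gives

$$E_n\ge\eta-B+\langle H_2\rangle_\Xi-o(1),\tag{20}$$

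where

$$H_2=N_u+(u-g\psi^2)\cdot\varphi-\varphi\cdot M\varphi,\qquad M=g^2\psi A^{-1}Q\psi\ge0 .$$

Equation (5) shows that ${\rm Tr}\,M\le C$.

Conversely, let $\Xi'$ be normalized, with $\langle N_u^2\rangle_{\Xi'}=O(1)$. Use the trial state $\psi\otimes\Xi'+\chi'$, where $\chi'=gA^{-1}Q\varphi_X(\psi\otimes\Xi')$ is the vector that completes the square. By Eq. (5), $g(A+\beta)^{1/2}A^{-1}Q\psi$ has bounded Hilbert–Schmidt norm. Thus $\|(A+\beta)^{1/2}(N_u+1)^{1/2}\chi'\|=O(1)$, and Eq. (19) applies to $\chi'$. It follows that

$$E\le\eta-B+\langle H_2\rangle_{\Xi'}+o(1).\tag{21}$$

We now exhibit a mode of $H_2$ with almost no restoring force. Since $\langle\psi,K\psi\rangle\le2\beta$ and $\|u-g\psi^2\|=O(1)$, translation by one site moves $u$ by $O(1)+O(\beta/\sqrt t)=O(1)$. A distant translation moves it by nearly $\sqrt2\|u\|$. This distance is at least $c\sqrt\beta$, because $B-\eta\le-e\le2\sqrt\beta\|u\|$. Some translate $u'$ therefore has $\|d\|=\beta^{1/4}+O(1)$, where $d=u'-u$.

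By Eq. (7), $\|\zeta\|=O(\beta^{-1/4})$ and $d=2g\psi\zeta+O(1)$. The fields $u$ and $u'$ have the same eigenvalue $e$, so $A\zeta=2gd(\psi+\zeta)$. Also $P\zeta=-\frac12\|\zeta\|^2\psi$. Therefore

$$2g\psi\zeta=4Md+4g^2\psi A^{-1}Q(d\zeta)-\|\zeta\|^2g\psi^2 .$$

By Eq. (5), the last two terms have norms at most $C\|d\|\|\zeta\|$ and $\sqrt\beta\|\zeta\|^2$, both $O(1)$. The unit vector $\nu=d/\|d\|$ thus satisfies $\|(1-4M)\nu\|=o(1)$.

Put $q=\nu\cdot\varphi$ and $p=i\nu\cdot(b^\dagger-b)$, so that $[q,p]=2i$. This mode contributes $(q^2+p^2-2)/4$ to $N_u$, and $\varphi\cdot M\varphi$ cancels the term $q^2/4$. Up to an error bounded by $o(1)(N_u+1)$, $H_2$ is the sum of $p^2/4$, a multiple of $q$, and an operator on the other modes.

Obtain $\Xi'$ from $\Xi$ by dilating $q$ about its mean by a fixed factor $\mu>1$. This keeps $\langle N_u^2\rangle$ bounded and lowers $\langle H_2\rangle$ by $(1-\mu^{-2})\langle p^2\rangle_\Xi/4+o(1)$. Since $N_f\le n$ on $\Xi$, the variance of $q$ is at most $4n+2$. The uncertainty relation then gives $\langle p^2\rangle_\Xi\ge1/(4n+2)$. From Eqs. (20) and (21),

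$$\liminf_{\beta\to\infty}\,(E_n-E)\ge\frac{1-\mu^{-2}}{16n+8}.$$

Letting $\mu\to\infty$ completes the proof of Eq. (2).

For comparison, consider a deformation $\lambda\in\ell^2$ that follows the electron. The states are $\sum_lc_l^\dagger|0\rangle\otimes\Phi_l$, where $\Phi_l$ has at most $n$ phonons above the vacuum displaced by the translate of $\lambda$ to site $l$. This includes the bare basis ($\lambda=0$), the LF basis ($\lambda=g\delta_0$) and every MLF basis. Let $E_n^{\rm MLF}$ be the infimum of the energy over all such states and all $\lambda$. Take $g^2=16t$, and recall that $H=K-g^2+N_{g\delta_X}$.

If $\|\lambda-g\delta_0\|>g/2$, then

$$\langle N_{g\delta_X}\rangle\ge(2\sqrt t-\sqrt n)_+^2\ge4t-4\sqrt{nt}.$$

Otherwise neighboring translates of $\lambda$ are a distance $D\ge(\sqrt2-1)g$ apart. Let the annihilation operator of the mode along their difference act to the right and to the left in $\langle\Phi_l,\Phi_{l+1}\rangle$. This gives

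$$D\,|\langle\Phi_l,\Phi_{l+1}\rangle|\le2\sqrt{n+1}\,\|\Phi_l\|\|\Phi_{l+1}\|,$$

and so $\langle K\rangle\ge2t-4t\sqrt{n+1}/D$. In both cases $\langle H\rangle\ge2t-g^2-4\sqrt{(n+1)t}$.

On the other hand, the three-site function $(s,\sqrt{1-2s^2},s)$ with $s=1/32$ gives $E\le E_0\le2t-g^2-t/17$. Restoring units,

$$E_n^{\rm MLF}-E\ge\frac t{17}-4\sqrt{(n+1)\,t\,\omega}\qquad(g^2\omega=16t).\tag{22}$$

Several points follow from these bounds.

(i) An accuracy $\epsilon\omega$ is reached for all $t$ and $g$ with $O(1/\epsilon)$ phonons in the static basis, and this order cannot be improved.

(ii) By Eq. (22), a basis that follows the electron needs of order $t/\omega$ phonons or more to reach even the accuracy $\omega$, however its parameters are chosen. This statement concerns truncations. It does not apply to the second-order formula of Ref. [3], which sums over all phonon numbers.

(iii) The energy of a state is an average over its momentum components. The upper bound in Eq. (2) therefore also holds when the static basis is projected on the best total momentum, in the spirit of Refs. [7,10]. The lower bound is not claimed for projected states.

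(iv) The constant $C$ produced by the packing argument is very large, so Eq. (2) fixes the rate of convergence but gives no practical error bar at small $n$. The band dispersion and higher dimensions are not treated here.

In summary, the ground-state energy of the Holstein chain is approximated to within $C\omega/(n+1)$ by $n$ phonons above a static variational deformation, for every coupling and every adiabatic ratio. The translational mode of the large polaron shows that this rate is optimal. No truncation of the bare, LF or MLF basis at a fixed phonon number has an error bounded uniformly in these parameters.

---

[1] T. Holstein, Ann. Phys. (N.Y.) **8**, 325, 343 (1959).

[2] I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16**, 1301 (1963).

[3] J. Chatterjee, A. N. Das and P. Choudhury, arXiv:cond-mat/0110308.

[4] J. Bonča, S. A. Trugman and I. Batistić, Phys. Rev. B **60**, 1633 (1999).

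[5] A. Alvermann, H. Fehske and S. A. Trugman, arXiv:1001.2482.

[6] M. Berciu, Phys. Rev. Lett. **97**, 036402 (2006).

[7] Y. Toyozawa, Prog. Theor. Phys. **26**, 29 (1961).

[8] O. S. Barišić, arXiv:cond-mat/0609289.

[9] C. M. Walsh, I. Boettcher and F. Marsiglio, arXiv:2603.07290.

[10] H. Wu, M. K. A. Baumgarten, T. Jiang and J. Lee, arXiv:2608.04979.

[11] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill and Y. Su, arXiv:2110.06942.

[12] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **36**, 505 (1983).

[13] E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).

[14] R. L. Frank and R. Seiringer, arXiv:1902.02489.

[15] M. Brooks and R. Seiringer, Commun. Math. Phys. **404**, 287 (2023).

[16] K. Myśliwy and R. Seiringer, arXiv:2106.09328.

[17] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[18] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

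[19] E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001); M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).
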